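\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\def\bE{{\mathbb E}}
\def\bP{{\mathbb P}}
\def\bR{{\mathbb R}}
\def\cM{{\mathcal M}}
\def\sT{{\mathsf T}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{exmp}{Example}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Exact criteria for quasi-stationary distributions]{Exact Criteria for Existence, Uniqueness and Global Attraction of Quasi-Stationary Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider irreducible strong Feller processes, not necessarily symmetric, with a local tightness property shared by all Feller processes and all processes in Takeda's Class (T). We give necessary and sufficient conditions for a quasi-stationary distribution to exist, to be unique, and to attract every initial law. No spectral gap is required. Without local tightness, uniqueness is shown not to be a Borel property of the transition rates.
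\end{abstract}

\maketitle

\section{Introduction}
Let $X=(\Omega,X_t,\bP_x,\zeta)$ be a Markov process on a locally compact separable metric space $E$, with lifetime $\zeta$, semigroup $p_t$ and $1$-resolvent $R_1$. For an initial law $\mu$ put
$$
\Phi_t\mu=\bP_\mu(X_t\in\cdot\mid t<\zeta).
$$
A law fixed by every $\Phi_t$ is a \emph{quasi-stationary distribution} (QSD). Takeda \cite{Ta} studied Class (T), which consists of the symmetric, irreducible, strong Feller processes that are \emph{tight}: $\inf_F\|R_11_{F^c}\|_\infty=0$, where $F$ runs over the compact sets. He proved that an explosive process in this class has exactly one QSD. It is the normalization $\nu^{\phi_0}$ of $\phi_0m$, where $m$ is the symmetrizing measure and $\phi_0$ the ground state.

Our purpose is to replace his sufficient condition by necessary and sufficient ones. We keep irreducibility and the strong Feller property, drop symmetry, and weaken tightness to \emph{local tightness}:
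$$
\inf_F\|R_1(1_{F^c}R_11_K)\|_\infty=0\quad\text{for each compact }K.
$$
We call the resulting family \emph{Class (L)}. Every Feller process is locally tight.

Let $G_\lambda=\int_0^\infty e^{\lambda t}p_t\,dt$. Our first result (Theorem \ref{uniq}) is that in Class (L), for continuous $f\ge0$ with compact support,
$$
\max\{\nu(f):\nu\text{ is a QSD}\}=\limsup_{G_\lambda1(x)\to\infty}\frac{G_\lambda f(x)}{G_\lambda 1(x)},
$$
where both $\lambda$ and $x$ vary. Consequently there is exactly one QSD if and only if the right side is a non-zero additive functional of $f$. Corollary \ref{rates} gives a simpler form of the criterion, which decides when $\nu^{\phi_0}$ is the only QSD.

The main result (Theorem \ref{main}) concerns a property stronger than uniqueness. In Class (L), a QSD attracts every initial law if and only if
\begin{equation}\label{harris}
\lim_{t\to\infty}\bP_\mu(X\text{ visits }K\text{ by time }t\mid t<\zeta)=1
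\end{equation}
for every $\mu$ and every compact set $K$ of positive measure. This is an analogue, for killed processes, of Orey's theorem on Harris recurrent chains. The key point is that either property forces the QSD to be positive recurrent. We then obtain an equivalent pointwise estimate,
$$
\bP_x(t<\sigma_K\wedge\zeta)\le\epsilon\,\bP_x(t<\zeta)+C_\epsilon e^{-\lambda t},
$$
where $\sigma_K$ is the entrance time of $K$ and $\lambda$ is the decay rate of the QSD. We also determine the whole domain of attraction of any positive recurrent QSD (Theorem \ref{domain}), and prove that global attraction in Class (L) is either exponential or arbitrarily slow (Theorem \ref{speed}).

It is natural to hope for the same criteria without local tightness. Section 5 shows that this is impossible, even for symmetric chains with bounded rates. Global attraction can hold although (\ref{harris}) fails. Moreover, the chains with exactly one QSD form a non-analytic set, so no Borel condition on the rates, and no Lyapunov-type condition, is equivalent to uniqueness.

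Exact criteria are classical in one dimension \cite{vD,CC}. For existence see also \cite{FKMP,LP}, and for recent work on domains of attraction in particular models see \cite{Li,Po}. On general state spaces, uniform exponential convergence is characterized in \cite{CV1}. The sufficient conditions of \cite{CV2,Ve,GNW,BCOV,Vi} yield exponential convergence or quasi-compactness. These methods already cover non-symmetric tight processes, so we do not claim Corollary \ref{tight} as new. The work closest to Section 3 is that of Ben-Ari and Jiang \cite{BJ}, who represent the QSDs of countable chains by limits of normalized Green kernels. We use their idea, and Theorem \ref{uniq}(1) is a general state space counterpart of their representation. The preprint \cite{ZGZ} states that, for chains, global attraction is equivalent to $\sup_x\bE_x(\zeta)<\infty$. That condition cannot be sufficient, because adding a constant killing rate produces it without changing $\Phi_t$.

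Two symmetric diffusions illustrate the results. The first has a globally attracting QSD but no spectral gap. The second has a unique QSD which does not attract all initial laws.

\section{Ergodic properties of killed processes}
Throughout, $X$ is a Borel right process on $E$, and $m$ is a Radon measure with full support. ``A.e.'' refers to $m$, and a set is \emph{non-null} if it has positive $m$-measure. We write $\mu(f)=\int f\,d\mu$, and $\|\cdot\|$ for the total variation norm. The following two conditions are always assumed.

\medskip
{\bf (I) (Irreducibility)} $p_t(x,\cdot)$ is equivalent to $m$ for all $t>0$ and $x\in E$.

{\bf (II) (Strong Feller property)} $p_tf$ is continuous for $t>0$ and bounded Borel $f$.

\medskip
Call a bounded function $g\ge0$ \emph{tight} if $\inf_F\|R_1(1_{F^c}g)\|_\infty=0$, the infimum being over compact sets. Takeda's tightness says that the function $1$ is tight. The process is in \emph{Class (L)} if it satisfies (I), (II) and

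\medskip
{\bf (L) (Local tightness)} $R_11_K$ is tight for every compact $K$.

\medskip\noindent
Tightness implies (L). So does the Feller property, under which $R_11_K$ vanishes at infinity.

\begin{rem}
The processes of \cite{Ta} satisfy (I). If $m(B)=0$, then $p_t1_B=0$ a.e.\ by symmetry, and everywhere by (II). If $m(B)>0$, then $p_u1_B>0$ a.e.\ for all $u>0$, since an irreducible symmetric semigroup is positivity improving \cite[Theorem 2.9]{Ou}. Hence $p_t1_B(x)=p_rp_{t-r}1_B(x)>0$, on taking $r$ so small that $p_r1(x)>0$.
\end{rem}

The first two lemmas belong to classical $R$-theory \cite{SV,Nu}. We prove them in the form we need.

\begin{lem}\label{minor}
There are a bounded continuous function $s>0$ and a probability measure $\beta$ equivalent to $m$ such that $p_1(x,\cdot)\ge s(x)\beta$ for all $x$.
\end{lem}
\begin{proof}
Let $k(x,y)$ be a jointly measurable density of $p_{1/4}$ with respect to a probability $m_1$ equivalent to $m$. By (I), for small $\delta>0$ the sets
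$$
A=\{x:m_1(k(x,\cdot)>\delta)>3/4\},\qquad B=\{z:m_1(k(\cdot,z)>\delta)>3/4\}
$$
are non-null. We have $p_{1/2}(x,dz)\ge\frac12\delta^21_A(x)1_B(z)m_1(dz)$. Composing with $p_{1/4}$ on both sides gives the lemma.
\end{proof}

A QSD $\nu$ satisfies $\nu p_t=e^{-\lambda t}\nu$ for some $\lambda\ge0$, its \emph{rate}, and is equivalent to $m$. When $\nu$ is given, we put $Q_t=e^{\lambda t}p_t$. Since $\nu\ge\nu(s)\beta$,
\begin{equation}\label{dom}
\beta Q_t\le\nu/\nu(s),\qquad t\ge0.
\end{equation}
We call $\nu$ \emph{positive recurrent} if there is $\phi>0$ with $Q_1\phi=\phi$ a.e.\ and $\nu(\phi)=1$. For example, if $X$ is symmetric with a ground state $\phi_0\in L^1(m)\cap L^2(m)$, then $\nu^{\phi_0}$ is a positive recurrent QSD and $\phi$ is a multiple of $\phi_0$.

\begin{lem}\label{renew}
A QSD $\nu$ of rate $\lambda$ is positive recurrent if and only if $\beta Q_t1\not\to0$. In that case $\nu$ is the only QSD of rate at least $\lambda$, and
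\begin{equation}\label{conv}
d_t(x):=\|\delta_xQ_t-\phi(x)\nu\|\to0\quad\text{for a.e. }x.
\end{equation}
\end{lem}
\begin{proof}
If $\phi$ exists and $\beta Q_n1\to0$, then (\ref{dom}) and dominated convergence give $\beta(\phi)=\beta Q_n\phi\to0$, which is absurd.

Conversely, suppose $\beta Q_t1\not\to0$. Put $N=Q_1-s\otimes\beta\ge0$ and $\xi=\sum_{k\ge0}\beta N^k$. Iterating $\nu=\nu N+\nu(s)\beta$ gives $\nu\ge\nu(s)\xi$. So $\xi$ is finite, and the numbers $f_k=\beta N^{k-1}s$ satisfy $f_1>0$ and $\sum_{k\geq1} f_k=\xi(s)\le1$. With $u_0=1$ and $u_n=\beta Q_{n-1}s$, induction gives
$$
\beta Q_n=\sum_{k=0}^nu_{n-k}\,\beta N^k,\qquad u_n=\sum_{k=1}^nf_ku_{n-k}\quad(n\ge1).
$$
By the renewal theorem \cite[Chapter XIII]{Fe}, $u_n\le1$ and $u_n\to u_\infty$, where $u_\infty=1/\sum kf_k$ if $\sum f_k=1$, and $u_\infty=0$ otherwise. Therefore $\|\beta Q_n-u_\infty\xi\|\to0$. Our assumption forces $u_\infty>0$, so $\xi(s)=1$. The positive measure $\nu-\nu(s)\xi$ then annihilates $s$, and hence $\nu=\nu(s)\xi$.

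Define $\phi=u_\infty\nu(s)^{-1}\sum_{k\ge0}N^ks$. Then $Q_1\phi=N\phi+\beta(\phi)s=\phi$ and $\nu(\phi)=u_\infty\sum kf_k=1$. As $\xi$ is finite, $\sum_kN^k1(x)<\infty$ a.e. For such $x$,
$$
\delta_xQ_n=\delta_xN^n+\sum_{k=0}^{n-1}N^ks(x)\,\beta Q_{n-1-k}\longrightarrow\phi(x)\nu
$$
in norm. Since $d_t\le e^\lambda d_{\lfloor t\rfloor}$, (\ref{conv}) follows. Any other $\phi'$ as in the definition satisfies $\phi'\ge\lim_nQ_n(\phi'\wedge M)=\nu(\phi'\wedge M)\phi$ a.e.\ for all $M$. Thus $\phi'=\phi$ a.e.

Finally, let $\nu'$ be a QSD of rate $\lambda'\ge\lambda$. Then $e^{(\lambda-\lambda')n}=\nu'Q_n1\ge\nu'(s)\beta Q_n1$, so $\lambda'=\lambda$. The argument above gives $\nu'=\nu'(s)\xi$, that is, $\nu'=\nu$.
\end{proof}

The next lemma turns information on each initial law into a uniform estimate.

\begin{lem}\label{baire}
Let $h_t$ be bounded measurable functions and let $r_n(t)\ge0$. Suppose that for every law $\mu\ll m$ there is an integer $n$ such that $|\mu(h_t)|\le r_n(t)\mu p_t1$ for all $t\ge n$. Then there are $n$ and $C$ such that
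$$
|h_t|\le r_n(t)\,(p_t1+C\,\beta p_t1)\quad\text{a.e., for all }t\ge n.
$$
\end{lem}
\begin{proof}
The closed sets
$$
Z_n=\{f\in L^1_+(\beta):|\beta(fh_t)|\le r_n(t)\beta(fp_t1)\text{ for all }t\ge n\}
$$
cover the complete metric space $L^1_+(\beta)$. By Baire's theorem some $Z_n$ has an interior point $f_0$, which we may take bounded. So there is $\delta>0$ with $f_0+\delta f\in Z_n$ for every probability density $f$. Subtracting, we get
$$
\delta|\beta(fh_t)|\le r_n(t)\big(\delta\beta(fp_t1)+2\|f_0\|_\infty\beta p_t1\big).
$$
As $f$ is arbitrary, the claim holds with $C=2\|f_0\|_\infty/\delta$.
\end{proof}

We also need an argument of Doeblin--Fortet type.

\begin{lem}\label{gap}
Let $\nu$ be a QSD of rate $\lambda$. Suppose that $Q_T1\le\frac18e^{-2\lambda}+g$ a.e.\ for an integer $T\ge1$ and a tight $g$. Then $\nu$ is positive recurrent, $\phi$ has a bounded, continuous, strictly positive version, and for some $C,\gamma>0$
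\begin{equation}\label{expo}
\sup_{x\in E}\|\delta_xQ_t-\phi(x)\nu\|\le Ce^{-\gamma t}.
\end{equation}
\end{lem}
\begin{proof}
Put $S=T+1$. For $0\le f\le1$ and compact $F$,
$$
Q_Sf=\int_0^1Q_r(1_{F^c}Q_{S-r}f)\,dr+\int_0^1Q_r(1_FQ_{S-r}f)\,dr.
$$
Since $Q_{S-r}f\le e^\lambda Q_T1$, the first term is at most $\frac18+e^{2\lambda+1}\|R_1(1_{F^c}g)\|_\infty$. Fix $F$ making this at most $1/4$.

The second term is at most $J(f)=e^\lambda\int_0^1\sup_FQ_{S-r}f\,dr$. If $0\le f_n\le1$ and $\sum\beta(f_n)<\infty$, then $\sup_{k\ge n}f_k\downarrow0$ a.e. By (I), (II), Dini's theorem and dominated convergence, $J(f_n)\to0$. Hence $J(f)\le1/4$ whenever $\beta(f)$ is small enough. It follows that, for all bounded $f\ge0$,
\begin{equation}\label{DF}
\|Q_Sf\|_\infty\le\tfrac12\|f\|_\infty+C\beta(f).
\end{equation}

Apply (\ref{DF}) to $f=Q_t1$. By (\ref{dom}), $\|Q_t1\|_\infty$ is bounded in $t$. It would tend to $0$ if $\beta Q_t1$ did, whereas $\nu Q_t1=1$. So $\nu$ is positive recurrent, and $\phi$ is essentially bounded by (\ref{conv}). We use the version $Q_1\phi$, for which $Q_1\phi=\phi$ everywhere. Then $d_{t+S}\le Q_Sd_t$, and $\beta(d_t)\to0$ by bounded convergence. Thus (\ref{DF}) gives $\|d_t\|_\infty\to0$. Since $\|d_n\|_\infty$ is the operator norm of $(Q_1-\phi\otimes\nu)^n$, the convergence is exponential.
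\end{proof}

\section{Quasi-stationary distributions}
For $\lambda>-1$ and $x\in E$ with $G_\lambda1(x)<\infty$, define
$$
\nu_{\lambda,x}=G_\lambda(x,\cdot)/G_\lambda1(x).
$$
Such $\lambda$ are bounded above, because $p_n1\ge\beta(s)^{n-1}s$. We call a sequence $(\lambda_n,x_n)$ \emph{divergent} if the numbers $G_{\lambda_n}1(x_n)$ are finite and tend to infinity.

Divergent sequences exist. Otherwise all finite values of $G_\lambda1(x)$ would be bounded by some $M$. By the identity $G_{\lambda+\epsilon}=\sum_{k\ge0}\epsilon^kG_\lambda^{k+1}$, the bound $\|G_\lambda1\|_\infty\le M$ would then pass from $\lambda$ to $\lambda+1/(2M)$. Starting at $\lambda=-1/2$, it would hold for arbitrarily large $\lambda$.

Let $\cM$ be the set of vague limits of $\nu_{\lambda_n,x_n}$ along divergent sequences.

\begin{lem}\label{limit}
Let $(\lambda_n,x_n)$ be divergent, $\lambda_n\to\lambda$, and $\nu_n:=\nu_{\lambda_n,x_n}\to\eta$ vaguely. If $\eta(E)=1$, or if {\rm(L)} holds, then $\eta p_t=e^{-\lambda t}\eta$. If $X$ is tight, then $\eta(E)=1$.
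\end{lem}
\begin{proof}
The resolvent equation $G_\lambda=R_1+(1+\lambda)G_\lambda R_1$ yields
\begin{equation}\label{approx}
\|\nu_n-(1+\lambda_n)\nu_nR_1\|\le1/G_{\lambda_n}1(x_n)\to0.
\end{equation}
Hence $\limsup_n\nu_n(1_{F^c}g)\le(1+\lambda)\|R_1(1_{F^c}g)\|_\infty$ for bounded $g\ge0$. So $\nu_n(g)\to\eta(g)$ for every tight continuous $g$. Taking $g=1$ proves the last assertion.

Let $f\in C_c^+$, the set of continuous non-negative functions with compact support. Under (L) we get $\nu_n(R_1f)\to\eta(R_1f)$. If $\eta(E)=1$, the same holds by weak convergence. In both cases (\ref{approx}) gives $\eta=(1+\lambda)\eta R_1$. Therefore $y(t)=\eta p_tf$ satisfies $y(t)=(1+\lambda)e^t\int_t^\infty e^{-u}y(u)\,du$, and so $y'=-\lambda y$.
\end{proof}

With the convention $\sup\emptyset=\max\emptyset=0$, define for $f\in C_c^+$
$$
\Lambda(f)=\lim_{M\to\infty}\sup\{\nu_{\lambda,x}(f):\lambda>-1,\ x\in E,\ M<G_\lambda1(x)<\infty\}.
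$$

\begin{thm}\label{uniq}
{\rm(1)} Every probability measure in $\cM$ is a QSD, and every QSD is a mixture of these. Thus $X$ has exactly one QSD if and only if $\cM$ contains exactly one probability measure.

{\rm(2)} If $X$ is in Class {\rm(L)}, then
$$
\Lambda(f)=\max\{\nu(f):\nu\text{ is a QSD}\},\qquad f\in C_c^+.
$$
A QSD exists if and only if $\Lambda(f)>0$ for one, and then every, $f\not\equiv0$. It is unique if and only if $\Lambda$ is moreover additive, and it is then the measure represented by $\Lambda$.
\end{thm}
\begin{proof}
(1) The first claim is in Lemma \ref{limit}. Let $\nu$ be a QSD of rate $\lambda$, and let $\gamma_n=\lambda-1/n$ for $n\ge2$. Then
$$
\nu=\tfrac1n\,\nu G_{\gamma_n}=\int_E\nu_{\gamma_n,x}\,\rho_n(dx),\qquad\rho_n(dx)=\tfrac1nG_{\gamma_n}1(x)\,\nu(dx).
$$
Here $\rho_n$ is a probability measure, and $\rho_n(G_{\gamma_n}1\le M)\le M/n$.

The subprobability measures on $E$ form a compact metrizable space in the vague topology. Let $\rho$ be a weak limit point of the images of $\rho_n$ under $x\mapsto\nu_{\gamma_n,x}$. For each $M$, $\rho$ is carried by the closure of $\{\nu_{\gamma,x}:M<G_\gamma1(x)<\infty\}$. Hence it is carried by $\cM$. Testing against $C_c^+$ gives $\nu=\int\eta\,\rho(d\eta)$. Comparing total masses, we find $\eta(E)=1$ for $\rho$-a.e.\ $\eta$.

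(2) By compactness, $\Lambda(f)=\max_{\eta\in\cM}\eta(f)$. By (1), $\nu(f)\le\Lambda(f)$ for every QSD $\nu$. By Lemma \ref{limit}, each non-zero $\eta\in\cM$ equals $c\nu$ for a QSD $\nu$ and some $c\le1$. This proves the formula. The existence criterion follows because QSDs have full support.

If the QSD is unique, then $\Lambda$ is additive. Conversely, an additive $\Lambda$ is a measure of mass at most one, by the Riesz theorem. It dominates every QSD, and so equals every QSD.
\end{proof}

When a positive recurrent QSD such as $\nu^{\phi_0}$ is known, the rates can be examined one at a time.

\begin{cor}\label{rates}
Let $X$ be in Class {\rm(L)} and have a positive recurrent QSD $\nu_0$ of rate $\lambda_0$. Fix $f\in C_c^+$, $f\not\equiv0$, and put
$$
\kappa(\lambda)=\lim_{M\to\infty}\sup\Big\{\frac{G_\lambda f(x)}{G_\lambda1(x)}:x\in E,\ M<G_\lambda1(x)<\infty\Big\}.
$$
There is a QSD of rate $\lambda\in[0,\lambda_0)$ if and only if $\kappa(\lambda)>0$. Hence $\nu_0$ is the only QSD if and only if $\kappa$ vanishes on $[0,\lambda_0)$.
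\end{cor}
\begin{proof}
If $\kappa(\lambda)>0$, Lemma \ref{limit} provides a QSD of rate $\lambda$. Conversely, let $\nu$ be such a QSD and put $U=(1+\lambda)R_1$. Then $\nu U=\nu$, $\nu_0U=\theta\nu_0$ with $\theta<1$, and $\sum_{k\ge1}U^k=(1+\lambda)G_\lambda$.

The measures $\eta_n=\nu\wedge n\nu_0$ increase to $\nu$. So $\mu_n=\eta_n-\eta_nU$, which is a positive measure, has mass tending to $0$. Since $\eta_nU^k\le n\theta^k\nu_0$, we have $(1+\lambda)\mu_nG_\lambda=\eta_nU\uparrow\nu$. If $\kappa(\lambda)=0$, then $G_\lambda f\le\epsilon G_\lambda1+C_\epsilon$ for every $\epsilon>0$. Integrating against $(1+\lambda)\mu_n$ and letting $n\to\infty$ gives $\nu(f)\le\epsilon$ for every $\epsilon$, a contradiction. The last assertion now follows from Lemma \ref{renew}.
\end{proof}

\section{Domain of attraction}
For compact $K$, let $\sigma_K=\inf\{t\ge0:X_t\in K\}$, $p^K_tf(x)=\bE_x(f(X_t);t<\sigma_K\wedge\zeta)$ and $Q^K_t=e^{\lambda t}p_t^K$. Condition (\ref{harris}) reads
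\begin{equation}\label{H}
\lim_{t\to\infty}\frac{\mu p_t^K1}{\mu p_t1}=0.
\end{equation}

Given a positive recurrent QSD $\nu$, call a non-null compact set $K$ \emph{regular} if, for some version of $\phi$, we have $\inf_K\phi>0$ and $\sup_Kd_t\to0$. Regular sets exist by (\ref{conv}), Egorov's theorem and inner regularity. If $E$ is discrete, every singleton is regular.

\begin{rem}\label{regular}
A non-null compact set $K$ is regular if $p_1(x,\cdot)\le C\nu$ for all $x\in K$. Indeed, $d_t\le Q_t1+\phi$, and the right side has $\nu$-integral $2$ and tends a.e.\ to $2\phi$. So $\nu(d_t)\to0$. For the version $Q_1\phi\ge\beta(\phi)s$ we then have $d_{t+1}\le Q_1d_t\le Ce^\lambda\nu(d_t)$ on $K$.
\end{rem}

The next theorem does not use (L), and it allows $\mu(\phi)=\infty$.

\begin{thm}\label{domain}
Let $\nu$ be a positive recurrent QSD. For an initial law $\mu$ the following are equivalent:
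\begin{enumerate}
\item[(a)] $\Phi_t\mu\to\nu$ in total variation;
\item[(b)] $\Phi_t\mu\to\nu$ weakly;
\item[(c)] {\rm(\ref{H})} holds for every non-null compact $K$;
\item[(d)] {\rm(\ref{H})} holds for one regular $K$.
\end{enumerate}
\end{thm}
\begin{proof}
Only two implications need proof.

(b)$\Rightarrow$(c). As $T\to\infty$, $\nu Q^K_T$ decreases to a measure $\eta\le\nu$ with $\eta Q_1^K=\eta$ and $\eta(K)=0$. We have $\eta Q_1\ge\eta$, and both measures give $\phi$ the same finite integral. So $\eta Q_1=\eta$, and (I) together with $\eta(K)=0$ forces $\eta=0$. By (II) and (b),
$$
\frac{\mu p^K_{t+1+T}1}{\mu p_{t+1+T}1}\le\frac{\Phi_t\mu(Q_1Q^K_T1)}{\Phi_t\mu(Q_{1+T}1)}\longrightarrow\nu Q^K_T1\qquad(t\to\infty).
$$
Now let $T\to\infty$.

(d)$\Rightarrow$(a). Write $\sigma=\sigma_K$, and put
$$
b(t)=\mu Q_t^K1,\quad\Gamma(t)=\bE_\mu\big(e^{\lambda\sigma}\phi(X_\sigma);\sigma\le t\big),\quad\epsilon(T)=\sup_{x\in K,\,u\ge T}\frac{d_u(x)}{\phi(x)}.
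$$
By regularity, $\phi$ is bounded on $K$, $\epsilon(0)<\infty$, and $\epsilon(T)\to0$. The strong Markov property gives
$$
\mu Q_{t+T}=\bE_\mu\big(e^{\lambda\sigma}\delta_{X_\sigma}Q_{t+T-\sigma};\sigma\le t\big)+\mu Q_t^KQ_T.
$$
Since $X_\sigma\in K$, it follows that
\begin{equation}\label{first}
\|\mu Q_{t+T}-\Gamma(t)\nu\|\le\epsilon(T)\Gamma(t)+e^{\lambda T}b(t).
\end{equation}
For $T=0$ this yields $\mu Q_t1\le(1+\epsilon(0))\Gamma(t)+b(t)$. Hence (\ref{H}) implies $b(t)=o(\Gamma(t))$. Dividing (\ref{first}) by $\Gamma(t)$ and normalizing, we get $\limsup_t\|\Phi_t\mu-\nu\|\le2\epsilon(T)$ for every $T$.
\end{proof}

For a non-null compact $K$, the function $R_11_K$ is continuous and strictly positive. By the strong Markov property,
\begin{equation}\label{hit}
\bP_x(\sigma_K\le t)\le e^tR_11_K(x)\big/\min_KR_11_K.
\end{equation}
Under (L), the right side is a tight function of $x$.

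\begin{thm}\label{main}
Let $X$ be in Class {\rm(L)} and let $\nu$ be a QSD of rate $\lambda$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\Phi_t\mu\to\nu$ in total variation for every initial law $\mu$;
\item[(b)] $\Phi_t\mu\to\nu$ weakly for every initial law $\mu$;
\item[(c)] {\rm(\ref{H})} holds for every $\mu$ and every non-null compact $K$;
\item[(d)] $\nu$ is positive recurrent, and there is a regular $K$ such that for each $\epsilon>0$, some $C_\epsilon$ and all $t\ge0$,
\begin{equation}\label{G}
\bP_x(t<\sigma_K\wedge\zeta)\le\epsilon\,\bP_x(t<\zeta)+C_\epsilon e^{-\lambda t}\quad\text{a.e.}
\end{equation}
\end{enumerate}
In this case $\nu$ is the only QSD, and {\rm(\ref{G})} holds for every non-null compact $K$.
\end{thm}
\begin{proof}
We first show that each of (b) and (c) implies positive recurrence. In either case there is a non-null compact $K$ such that, for every $\mu$, we have $\mu p_t^K1\le\frac12\mu p_t1$ for large $t$. Under (b), any $K$ whose interior has $\nu$-measure greater than $1/2$ will do. Lemma \ref{baire} with $r_n\equiv1/2$ gives $p_t^K1\le\frac12(p_t1+C\beta p_t1)$ a.e.\ for large $t$. Since $p_t1(x)\le p_t^K1(x)+\bP_x(\sigma_K\le t)$, we obtain
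$$
Q_t1(x)\le C\beta Q_t1+2e^{\lambda t}\bP_x(\sigma_K\le t)\quad\text{a.e.}
$$
Suppose $\nu$ were not positive recurrent. Then $\beta Q_t1\to0$ by Lemma \ref{renew}. In view of (\ref{hit}), Lemma \ref{gap} would apply with a large $T$ and show that $\nu$ is positive recurrent, a contradiction. Theorem \ref{domain} now shows that (a), (b) and (c) are equivalent.

Under (c), Lemma \ref{baire} with $r_n\equiv\epsilon$ and (\ref{dom}) give (\ref{G}) for any non-null compact $K$ and all large $t$. Enlarging $C_\epsilon$ covers the remaining $t$. So (d) holds.

Finally assume (d). For a.e.\ $x$, (\ref{conv}) gives $Q_t1(x)\to\phi(x)$ and $\Phi_t\delta_x\to\nu$. Hence $Q^K_t1(x)\to0$ by Theorem \ref{domain}. Let $\mu\ll m$. By (\ref{G}) and bounded convergence, $\mu((Q_t^K1-\epsilon Q_t1)^+)\to0$. By Fatou's lemma, $\liminf_t\mu Q_t1\ge\mu(\phi)>0$. Thus (\ref{H}) holds for $K$, and $\|\Phi_t\mu-\nu\|\to0$. For general $\mu$, apply this to $\Phi_1\mu\ll m$. This proves (a), and (a) implies uniqueness.
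\end{proof}

Together, Theorems \ref{uniq} and \ref{main} say that a process in Class (L) has a globally attracting QSD if and only if $\Lambda\not\equiv0$ and (\ref{harris}) holds. We turn to the speed of convergence.

\begin{thm}\label{speed}
Let $X$ be in Class {\rm(L)} and let $\nu$ be a QSD. Suppose there is a function $r(t)\to0$ such that $\|\Phi_t\mu-\nu\|=O(r(t))$ for every $\mu$, with constants that may depend on $\mu$. Then {\rm(\ref{expo})} holds, and
$$
\|\Phi_t\mu-\nu\|\le2Ce^{-\gamma t}/\mu(\phi)\quad\text{for all }\mu.
$$
\end{thm}
\begin{proof}
Take a non-null compact $K$. Apply Lemma \ref{baire} to $h_t=p_t1_K-\nu(K)p_t1$ and $r_n=n|r|$. With (\ref{dom}), this gives for large $t$
$$
(\nu(K)-n|r(t)|)\,Q_t1\le C'|r(t)|+Q_t1_K\quad\text{a.e.}
$$
The function $Q_t1_K$ is tight by (\ref{hit}), so Lemma \ref{gap} applies. Integrating (\ref{expo}) against $\mu$ and normalizing gives the last estimate.
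\end{proof}

The theorem of \cite{Ta} is contained in the following special case.

\begin{cor}\label{tight}
A tight process satisfying {\rm(I)} and {\rm(II)} has exactly one QSD, and it attracts every initial law exponentially fast.
\end{cor}
\begin{proof}
A QSD exists by Lemma \ref{limit}. Apply Lemma \ref{gap} with $T=1$ and $g=e^\lambda$.
\end{proof}

Both examples below are symmetric Feller processes in Class (L), with a ground state proportional to $\phi_0\in L^1(m)\cap L^2(m)$.

\begin{exmp}[Global attraction without a gap]
On $\bR^d$ let $\phi_0=(1+|x|^2)^{-a}$ with $2a>d$, and put
$$
W=\frac{\Delta\phi_0}{2\phi_0}=\frac{a\big((2a+2-d)|x|^2-d\big)}{(1+|x|^2)^2},\qquad\lambda_0=ad+1.
$$
Let $X$ be Brownian motion killed at rate $\lambda_0+W$. Then $\nu^{\phi_0}$ is a QSD of rate $\lambda_0$. Outside a large closed ball $K$ we have $W\ge0$, so $Q^K_t1\le1$. The ball is regular by Remark \ref{regular} and the Gaussian bound on $p_1$. By Theorem \ref{main}, $\nu^{\phi_0}$ is the only QSD and attracts every initial law.

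As $|x|\to\infty$, $Q_t1(x)\to1$ and $\phi_0(x)\to0$. So (\ref{expo}) fails, and by Theorem \ref{speed} no rate of convergence is valid for all initial laws. Here $\lambda_0$ is the bottom of the essential spectrum.
\end{exmp}

\begin{exmp}[Uniqueness without global attraction]
On $\bR$ let $A=\frac12\frac{d^2}{dx^2}-x\frac d{dx}$, $m=e^{-x^2}dx$ and $\phi_0=\log(e+x^2)$. Put $c=\|A\phi_0\|_\infty<\infty$ and $\lambda_0=c+1$. Let $X$ be the Ornstein--Uhlenbeck process killed at the bounded rate $V=\lambda_0+A\phi_0/\phi_0$.

For $M\ge1$, the function $w=M\phi_0/(M+\phi_0)$ takes values in $[1/2,M]$. As it is a concave function of $\phi_0$,
$$
\frac{(A-V)w}{w}\le-\lambda_0-\frac{A\phi_0}{M+\phi_0}\le-\lambda_0+\frac cM.
$$
So $G_\lambda1$ is bounded for every $\lambda<\lambda_0$. By Corollary \ref{rates}, $\nu^{\phi_0}$ is the only QSD.

The $\phi_0$-transform of $X$ has drift $-x+\phi_0'/\phi_0$, and $|\phi_0'/\phi_0|\le1$. Under its law $\bP^{\phi_0}_x$ we therefore have $|X_u-e^{-u}(x+N_u)|\le1$, where $N_u=\int_0^ue^vdB_v$. By Doob's inequality, $\sup_{u\le t}|N_u|\le e^t$ with probability at least $1/2$. If $x\in[4e^t,5e^t]$, this event implies $X\ge2$ on $[0,t]$ and $X_t\le7$. For $K=[-1,1]$ and such $x$,
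$$
Q_t^K1(x)=\phi_0(x)\,\bE^{\phi_0}_x\big(\phi_0(X_t)^{-1};t<\sigma_K\big)\ge\frac{\phi_0(x)}{2\phi_0(7)}.
$$
On the other hand, $Q_t1\le Q_t\phi_0=\phi_0$. Since $\phi_0(x)\to\infty$, (\ref{G}) fails. Hence some initial law is not attracted to $\nu^{\phi_0}$.
\end{exmp}

\section{Processes without local tightness}
Theorem \ref{uniq}(1) characterizes uniqueness under (I) and (II) alone. Global attraction has a characterization of the same indirect kind.

\begin{prop}
A QSD $\nu$ attracts every initial law weakly if and only if it attracts every point mass weakly, and $\Phi_t\delta_x\to\nu$ weakly as $p_t1(x)/\beta p_t1\to\infty$.
\end{prop}
\begin{proof}
For bounded continuous $f$, put $h_t=p_tf-\nu(f)p_t1$. Necessity follows from Lemma \ref{baire} with $r_n\equiv\epsilon$, whose conclusion holds everywhere by (II). Conversely, the two conditions say that $(|h_t|-\epsilon p_t1)^+/\beta p_t1$ tends to $0$ pointwise and is bounded. Integrate against $\mu$ and use $\mu p_t1\ge\mu(s)\beta p_t1$ for $t\ge1$.
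\end{proof}

We now show that the more explicit criteria do not extend. We use irreducible chains with bounded rates on a countable discrete space, which always satisfy (I) and (II). If such a chain has a QSD $\nu$ of rate $\lambda$, then
\begin{equation}\label{dual}
\hat p_t(x,y)=e^{\lambda t}\nu(y)p_t(y,x)/\nu(x)
\end{equation}
defines a conservative chain $\hat X$ with bounded rates. Under $\bP_\nu(\,\cdot\mid t<\zeta)$, the path on $[0,t]$ read backwards has the law of $\hat X$ started from $\nu$.

\begin{thm}\label{nonborel}
Let $E$ be countably infinite, and identify a chain with its rate matrix in $\bR^{E\times E}$. The irreducible, symmetric, explosive chains with bounded rates that have exactly one QSD form a non-analytic set. This remains true among the chains with an integrable ground state.
\end{thm}

Any condition of the form ``there are countably many functions, sets and constants satisfying a Borel relation with the rates'' defines an analytic set. No such condition can therefore be equivalent to uniqueness.

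\begin{proof}
Take for $E$ the set of finite sequences of positive integers. Write $o$ for the empty sequence, $|x|$ for the length of $x$, and $x^-$ for its parent. A \emph{tree} is a non-empty set $\sT\subset E$ closed under $x\mapsto x^-$. The trees with no infinite branch form a complete coanalytic, hence non-analytic, subset of $\{0,1\}^E$ \cite[Sections 27.A, 32.B]{Ke}.

Put $\theta=1/16$. Let $X^\sT$ jump from $x\ne o$ to $x^-$ at rate $1$, and from any $x$ to its $j$-th child $xj$ at rate $\theta2^{-j}$. Kill it at rate $1/2$ on $\{o\}\cup(E\setminus\sT)$, and nowhere else. The rates depend continuously on $\sT$. The chain is symmetric for the finite measure given by $m(o)=1$ and $m(xj)=\theta2^{-j}m(x)$. It suffices to show that $X^\sT$ has an integrable ground state, and has exactly one QSD if and only if $\sT$ has no infinite branch.

\emph{The ground state.} We have $\sum_{x\ne o}m(x)u(x^-)^2=\theta\|u\|_2^2$. So, if $u(o)=0$, the Dirichlet form of $u$ is at least
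$$
\sum_{x\ne o}m(x)(u(x)-u(x^-))^2\ge(1-\sqrt\theta)^2\|u\|_2^2=\tfrac9{16}\|u\|_2^2.
$$
Testing with constants shows that the bottom $\lambda_0$ of the spectrum is at most $1/2$. By the min-max principle $\lambda_0$ is an eigenvalue. Its positive eigenfunction $\phi_0$ lies in $L^2(m)\subset L^1(m)$, so $\nu^{\phi_0}$ is a positive recurrent QSD.

\emph{Trees with no infinite branch.} Suppose that $\nu\ne\nu^{\phi_0}$ is a QSD. Its rate satisfies $\lambda<\lambda_0$ by Lemma \ref{renew}. The chain $\hat X$ moves along the edges $\{x,x^-\}$, and it is transient because $\hat p_t(x,x)\le e^{(\lambda-\lambda_0)t}$. Hence, almost surely, there is an infinite branch $(x_n)$ of $E$ such that, for each $n$, $\hat X$ eventually stays among the descendants of $x_n$. Some $x_n$ lies outside $\sT$, so $\hat X$ eventually leaves $\sT$ for good. But time reversal gives
$$
\hat\bP_\nu(\hat X\text{ avoids }\sT\text{ on }[0,t])\le e^{(\lambda-1/2)t}\to0.
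$$
As $\nu$ charges every point, $\hat X$ hits $\sT$ almost surely from every state. It therefore returns to $\sT$ at arbitrarily late times, a contradiction.

\emph{Trees with an infinite branch} $o=x_0,x_1,\dots$. Fix $\lambda\in(1/16,7/16)$. The generator $A$ of $X^\sT$ and the function $w(x)=2^{|x|}$ satisfy $Aw\le-\frac7{16}w$. Let $\tau_i$ be the hitting time of $x_{i-1}$. Then $\bP_o(t<\zeta)$ and $\bP_{x_i}(t<\tau_i\wedge\zeta)$ are at most $e^{-7t/16}$. So the measures
$$
W_0=G_\lambda(o,\cdot),\qquad W_i=\bE_{x_i}\int_0^{\tau_i\wedge\zeta}e^{\lambda t}\delta_{X_t}\,dt
$$
have uniformly bounded masses, and $F_i=\bE_{x_i}(e^{\lambda\tau_i};\tau_i<\zeta)$ is finite. Considering only the first jump gives $F_i\ge(1+\theta-\lambda)^{-1}>1$. By the strong Markov property, $G_\lambda(x_n,\cdot)=W_n+F_nG_\lambda(x_{n-1},\cdot)$. Thus
$$
\frac{G_\lambda(x_n,\cdot)}{F_1\cdots F_n}=\sum_{i=0}^n\frac{W_i}{F_1\cdots F_i},
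$$
which converges in norm to a finite non-zero measure. So $(\lambda,x_n)$ is divergent and $\nu_{\lambda,x_n}$ converges to a probability measure. By Lemma \ref{limit}, there is a QSD of every rate in $(1/16,7/16)$.
\end{proof}

The last example shows that Theorems \ref{main} and \ref{speed} also fail without (L). It is built from a random walk of the familiar hierarchical type.

\begin{exmp}
On $E=\{0,1,2,\dots\}$ let $\nu(n)=2^{-n-1}$, and define a measure $\pi$ by $\pi(\{0,\dots,j\})=4^j$. For each $j\ge0$ take an independent Poisson clock of rate $2^{-j}$. When clock $j$ rings and $\hat X\le j$, resample $\hat X$ from $\pi$ conditioned on $\{0,\dots,j\}$.

The largest clock that has rung by time $t$ is $j$ with probability $w_j(t)=e^{-2^{-j}t}(1-e^{-2^{-j}t})$. With $A_n(t)=\sum_{j\ge n}4^{-j}w_j(t)$, we get
$$
\hat p_t(k,n)=\pi(n)A_{k\vee n}(t)+\delta_{kn}e^{-2^{1-n}t}.
$$
The chain $\hat X$ is transient, because $\int_0^\infty w_j\,dt=2^{j-1}$. Its jump rate from $k$ to $n$ is $\pi(n)\sum_{j\ge k\vee n}8^{-j}\le3\nu(n)$. Hence (\ref{dual}) with $\lambda=3$ defines a sub-Markovian $p_t$ with bounded rates. It is symmetric for $\nu^2/\pi$ and has $\nu$ as a QSD.

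The law $\Phi_t\delta_n$ is proportional to
$$
k\mapsto\nu(k)\frac{A_{k\vee n}(t)}{A_n(t)}+\delta_{kn}\frac{\nu(n)e^{-2^{1-n}t}}{\pi(n)A_n(t)}.
$$
The last term is at most $1/t$, since $\nu(n)/\pi(n)\le8^{-n}$ and $A_n(t)\ge t8^{-n}e^{-2^{1-n}t}$. Also $A_k/A_0\le A_{k\vee n}/A_n\le1$, and $A_k/A_0\to1$ because $w_j=o(w_k)$ for $j<k$. So $\Phi_t\delta_n\to\nu$ in norm, uniformly in $n$. Every $\Phi_t\mu$ is a mixture of these laws, and therefore
$$
\lim_{t\to\infty}\sup_\mu\|\Phi_t\mu-\nu\|=0.
$$
Nevertheless, $\bP_\nu(t<\sigma_{\{0\}}\mid t<\zeta)\to\hat\bP_\nu(\hat X\text{ never visits }0)>0$. Thus (\ref{harris}) fails, and by Theorem \ref{domain} $\nu$ is not positive recurrent.
\end{exmp}

\end{document}
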